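# Classical Chimera States and their Asymptotic Stability in Rings of Identical Phase Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring of identical, nonlocally coupled phase oscillators can split into a coherent and an incoherent arc. The stability of these classical chimera states has been inferred from simulations and from numerically computed spectra. We prove it in the Ott–Antonsen continuum limit, without noise or frequency heterogeneity. For trigonometric polynomial kernels, a spectral condition implies nonlinear stability: after a small smooth perturbation, the mean field converges at rate $t^{-3/2}$ to that of a rotated and translated chimera. For the kernel $1+A\cos x$ with $A$ small, we verify this condition along the branch that Abrams and Strogatz observed to be stable, at every point between its birth and its saddle-node bifurcation. We also show that rings of $n$ oscillators follow these chimeras for a time polynomial in $n$.

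## 1. Introduction

Identical oscillators that are coupled in the same way need not behave in the same way. Kuramoto and Battogtokh [13] found that on a ring with nonlocal coupling, one arc can lock while the rest of the ring drifts. Abrams and Strogatz [1, 2] named this pattern a chimera state. For the kernel $(1+A\cos x)/2\pi$ and phase lag $\pi/2-\beta$, they obtained two branches of chimeras by a formal expansion in $A$, in the wedge $0<\beta/A<b_*\approx0.2205$. Their simulations indicated that one branch is stable.

Rigorous stability results have mostly concerned other settings. Ashwin and Burylko [4] defined weak chimeras in finite networks through partial frequency synchronization. Bick and Ashwin [6] constructed weak chimeras in weakly coupled populations by adapting the coupling function, and left their relation to classical chimeras open. For the ring, the Ott–Antonsen ansatz [18] gives a continuum equation [14] whose linearization has been studied in detail [16, 17, 21]. Its essential spectrum is explicit, and its eigenvalues solve a characteristic equation that has been evaluated numerically.

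However, the essential spectrum contains a segment of the imaginary axis, so the absence of unstable eigenvalues does not settle stability. Any relaxation must come from phase mixing, that is, from Landau damping. This mechanism was established for partially locked states of the Kuramoto model by Dietert, Fernandez and Gérard-Varet [9] and by Dietert [8]; these are the results closest to ours. See also [7, 15] for incoherent states and the patterns that bifurcate from them. These works use a regular distribution of natural frequencies, which gives an integrable memory kernel. In a classical chimera the oscillators create their own frequency profile. That profile has a maximum, where mixing degenerates, and the memory kernel decays only like $t^{-1/2}$. To our knowledge, no chimera on a ring of identical phase oscillators has been proved to be nonlinearly stable.

Here we give such a proof. The main step is to move the position of an oscillator into the complex plane, along a steepest descent path through the frequency maximum. On this path mixing becomes damping. The feedback of the mean field then forces the perturbation to decay at the one undamped point, and this improves the rate from $t^{-1/2}$ to $t^{-3/2}$. We draw on several known ideas: spectral deformation [3], threshold expansions of resolvents [11], normal forms [19], Ważewski's retraction argument, and the use of almost holomorphic extensions to contract a disc [5].

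Section 2 introduces the model and the spectral condition, and Section 3 treats the linearized equation. Section 4 proves nonlinear stability (Theorem 1) and a result for finite rings (Theorem 2). Section 5 verifies the hypotheses for the Abrams–Strogatz chimeras (Theorem 3). We close with the limitations of these results.

## 2. Chimeras on a ring of phase oscillators

Write $\mathbf T=\mathbb R/2\pi\mathbb Z$ and $\langle f\rangle=\frac1{2\pi}\int_{\mathbf T}f\,dx$. A hat denotes the Laplace transform in time. Positive constants $c,C$ may change from line to line.

### 2.1. The continuum limit

Let $G\neq0$ be a real trigonometric polynomial and let $x_j=2\pi j/n$. We consider

$$\dot\varphi_j=\omega-\frac{2\pi}{n}\sum_{l=1}^nG(x_j-x_l)\sin(\varphi_j-\varphi_l+\alpha),\qquad \alpha=\frac\pi2-\beta. \tag{1}$$

Let $V$ be the space of complex trigonometric polynomials of degree at most $\deg G$. We regard it as a *real* vector space with a fixed norm. For $h\in V$ put $h^*(x)=\overline{h(\bar x)}$.

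Choose a frame rotating with frequency $\Omega$ and set $\Delta=\omega-\Omega$. Then $u_j=e^{i(\varphi_j-\Omega t)}$ solves

$$\dot z=-\tfrac i2\,(H-2\Delta z+H^*z^2) \tag{2}$$

at $x=x_j$, with mean field $H=\mathcal E_nu:=e^{i\beta}\frac{2\pi}n\sum_lG(\cdot-x_l)u_l$.

For real $x$, the flow of (2) consists of automorphisms of the unit disc. It therefore preserves the family of Poisson kernel distributions on the unit circle, and their mean $z$ also solves (2). The case $|z|=1$ is a point mass. The *continuum limit* [14, 17, 18] is equation (2) for $z(x,t)$, with

$$H=\mathcal Ez:=e^{i\beta}\int_{\mathbf T}G(\cdot-y)z(y)\,dy\in V. \tag{3}$$

Continuous initial data with $|z|\le1$ give global solutions. An *oscillator at $x$* is a solution of (2) of modulus one, driven by this $H(x,t)$. If $z$ solves (2)–(3), then so does

$$z^\gamma(x,t)=e^{i\theta}z(x+\sigma,t),\qquad\gamma=(\theta,\sigma)\in\mathbb R^2.$$

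### 2.2. Regular chimeras and spectral stability

Given $\Delta>0$ and $H_0\in V$, define

$$Q=\Delta^2-H_0H_0^*,\qquad \nu=\sqrt Q,\qquad z_0=\frac{H_0}{\Delta+\nu},$$

where $\nu=i\sqrt{|Q|}$ if $Q<0$.

**Definition 1.** The function $z_0$ is a *regular chimera* if $\mathcal Ez_0=H_0$ and there is a proper arc $[x_-,x_+]\subset\mathbf T$, with $0$ in its interior, such that

- (a) $Q>0$ on $(x_-,x_+)$ and $Q<0$ outside $[x_-,x_+]$;
- (b) $Q'\ne0$ on $[x_-,x_+]\setminus\{0\}$ and $Q''(0)<0$.

Such a $z_0$ is a stationary solution. On the incoherent arc $(x_-,x_+)$ we have $|z_0|<1$, and oscillators have average frequency $\Omega+\nu(x)$. Elsewhere $|z_0|=1$, and oscillators are locked at frequency $\Omega$. Put $\nu_0=\nu(0)$.

The linearization at $z_0$ is

$$\dot v=i\nu v+\mathcal B\mathcal Ev,\qquad \mathcal Bh=-\tfrac i2(h+z_0^2h^*).$$

Define real-linear maps $K(t)$ of $V$, and a characteristic function on $\operatorname{Re}\lambda>0$, by

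$$K(t)h=\mathcal E(e^{i\nu t}\mathcal Bh),\qquad\chi(\lambda)=\det(1-\hat K(\lambda)).$$

Here $\hat K$ is computed entry by entry in a real basis of $V$. The zeros of $\chi$ are the unstable eigenvalues.

**Definition 2.** A regular chimera is *spectrally stable* if $\lambda^{-2}\sqrt{\lambda^2+\nu_0^2}\,\chi(\lambda)$ extends to a continuous function without zeros on $\operatorname{Re}\lambda\ge0$.

The factor $\lambda^{-2}$ accounts for the two symmetries. The square root accounts for the singularities at the ends $\pm i\nu_0$ of the neutral spectrum.

## 3. Linear perturbations and their decay

### 3.1. A complex contour

Fix a regular chimera, and fix $\delta>0$ such that $Q'\neq0$ on $[x_--\delta,x_++\delta]\setminus\{0\}$. Near $x=0$ there is a holomorphic coordinate $s$ with

$$i\nu=i\nu_0-s^2.$$

Real values of $s$ trace a curve with slope $-1$ at $0$. Let $\Gamma\subset\mathbb C/2\pi\mathbb Z$ be the closed contour that follows this curve for $|s|\le s_0$, continues horizontally to $\operatorname{Re}x=x_\pm\pm\delta$, returns vertically to $\mathbf T$, and then follows $\mathbf T$. Let $U$ be the open region between $\Gamma$ and $\mathbf T$.

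Write $x=x_1+ix_2$. Since $\operatorname{Im}Q=x_2(Q'(x_1)+O(x_2^2))$, for small $s_0$ we have $\operatorname{Im}Q\ge c|x_1x_2|$ on $U$. So $\nu$ extends to $U$ with values in the first quadrant, and

$$|x_2|\le2|x_1|,\qquad \operatorname{Im}\nu\ge c|x_1x_2|\qquad\text{on }U. \tag{4}$$

The functions $\nu$ and $z_0$ are continuous on $\overline U\cup\mathbf T$, and holomorphic near each of its points except $x_\pm$. On $\Gamma$ we have $\nu\neq0$. Outside the arc $|s|\le s_0$ we also have $\operatorname{Im}\nu\ge c$ on $\Gamma$.

Let $\mathcal E_\Gamma$ denote (3) with the integral taken over $\Gamma$. By Cauchy's theorem, $\mathcal E_\Gamma z_0=H_0$, and $\mathcal E$ may be replaced by $\mathcal E_\Gamma$ in the definition of $K$. Consider the bounded real-linear operator

$$L=i\nu+\mathcal B\mathcal E_\Gamma\qquad\text{on }L^1(\Gamma).$$

In real coordinates on $V$ we can write $\mathcal E_\Gamma f=2\operatorname{Re}\int_\Gamma\mathbf ef\,dx$ and $\mathcal Bh=\mathbf bh$. The column vector $\mathbf e$ and the row vector $\mathbf b$ are holomorphic near $\Gamma$. Neither vanishes at $0$, since $G\ne0$ and $|z_0(0)|<1$. On the arc $|s|\le s_0$ we absorb $dx/ds$ into $\mathbf e$.

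**Lemma 1.** *(a) The matrix $\hat K$ continues holomorphically across the imaginary axis except at $\pm i\nu_0$. For small $\mu=\lambda-i\nu_0$,*

$$\hat K=\pi\mu^{-1/2}\,\mathbf e(0)\mathbf b(0)+(\text{a holomorphic function of }\sqrt\mu\,). \tag{5}$$

*Every minor of $1-\hat K$ has at most a simple pole in $\sqrt\mu$.*

*(b) The function $\chi$ vanishes at $0$ to order at least two. If the chimera is spectrally stable, then $0$ is an isolated semisimple eigenvalue of $L$, with eigenspace spanned by $iz_0$ and $z_0'$.*

*Proof.* We have

$$\hat K(\lambda)=\int_\Gamma\frac{\mathbf{eb}\,dx}{\lambda-i\nu}+\overline{\int_\Gamma\frac{\mathbf{eb}\,dx}{\bar\lambda-i\nu}}.$$

Near $i\nu_0$, only the arc $|s|\le s_0$ in the first integral is singular. Write the even part of $\mathbf{eb}$ as $g(s^2)$. Subtracting $g(-\mu)$ from the numerator shows that

$$\int_{-s_0}^{s_0}\frac{g(s^2)}{\mu+s^2}\,ds-\frac{\pi g(-\mu)}{\sqrt\mu}$$

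is holomorphic in $\mu$. This gives (5). The singular term has rank one, so (a) follows.

Differentiating the stationary equation in $x$ gives $i\nu z_0'+\mathcal BH_0'=0$. Integration by parts gives $\mathcal E_\Gamma z_0'=H_0'$. Thus $Lz_0'=0$, and similarly $L(iz_0)=0$. These functions are independent over $\mathbb R$ because $|z_0|$ is not constant on $\mathbf T$.

Multiplication by $i\nu$ is invertible on $L^1(\Gamma)$, and $L$ is a finite rank perturbation of it. By the Weinstein–Aronszajn formula [12, §IV.6], the algebraic multiplicity of the eigenvalue $0$ equals the order of the zero of $\chi$. This proves (b). ∎

### 3.2. Decay estimates

Assume now that the chimera is spectrally stable. Let $\Pi$ be the spectral projection of $L$ at $0$. It is bounded on $L^1(\Gamma)$ and satisfies $\Pi L=0$. We identify its range with $\mathbb R^2$ through $(\theta,\sigma)\mapsto i\theta z_0+\sigma z_0'$.

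The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ refer to $\Gamma$. Let $X$ be the Banach space of continuous functions on $\Gamma$ with finite norm

$$\|f\|_X=\|f\|_\infty+\sup_{0<|s|\le s_0}\frac{|f(s)-f(0)|}{|s|}+\int_0^{s_0}\frac{|f(s)+f(-s)-2f(0)|}{s^2}\,ds.$$

Splitting into even and odd parts in $s$ shows that $\|fg\|_X\le C\|f\|_X\|g\|_X$. Functions holomorphic near $\Gamma$ belong to $X$, so $L$ and $\Pi$ are bounded on $X$. Put

$$[f]_t=\|f\|_X+(1+t)^{1/2}\|f\|_\infty+(1+t)\|f\|_1+(1+t)^{3/2}|\mathcal E_\Gamma f|.$$

**Proposition 1.** *If $f\in X$ and $\Pi f=0$, then $[e^{tL}f]_t\le C\|f\|_X$ for all $t\ge0$.*

*Proof.* Normalize $\|f\|_X=1$, and set $\zeta=e^{tL}f$ and $h=\mathcal E_\Gamma\zeta$. The bounds are clear for $t\le1$.

*Step 1: the mean field.* Duhamel's formula gives $h=F+K*h$ with $F(t)=\mathcal E_\Gamma(e^{i\nu t}f)$. Hence $\hat h=\mathcal R\hat F$, where $\mathcal R=(1-\hat K)^{-1}$. For small $c$, the function $\hat h$ is holomorphic on

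$$\Sigma=\{\operatorname{Re}\lambda\ge-c,\ |\arg(\lambda\mp i\nu_0)|\le3\pi/4\}$$

except at $\pm i\nu_0$. Away from these points it is bounded uniformly in $f$. At $\lambda=0$ this uses $\Pi f=0$.

By Cramer's rule, Lemma 1 and Definition 2, $\mathcal R$ is holomorphic in $\sqrt\mu$. Inserting (5) into $\mathcal R(1-\hat K)=1$ gives

$$\mathcal R\,\mathbf e(0)=O(|\mu|^{1/2}). \tag{6}$$

On $\Sigma$ we have $|\mu+s^2|\ge c(|\mu|+s^2)$. The definition of $X$ therefore gives

$$\int_{-s_0}^{s_0}\frac{f(s)\,ds}{\mu+s^2}=\frac{\pi f(0)}{\sqrt\mu}+O(1).$$

The even part of $(\mathbf e(s)-\mathbf e(0))f(s)$ is $O(s^2)$. Its integral against $(\mu+s^2)^{-1}$ is thus a constant plus $O(|\mu|^{1/2})$. Consequently, for a bounded constant vector $F_0$,

$$\hat F=\mathbf e(0)\big(\pi f(0)\mu^{-1/2}+O(1)\big)+F_0+O(|\mu|^{1/2}). \tag{7}$$

By (6), $\mu^{-1/2}\mathcal R\mathbf e(0)$ is holomorphic in $\sqrt\mu$. Hence $\hat h=\hat h(i\nu_0)+O(|\mu|^{1/2})$, and the conjugate statement holds at $-i\nu_0$.

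Write $h(t)$ as the integral of $e^{\lambda t}\hat h/2\pi i$ over a large circle, and deform the part in $\operatorname{Re}\lambda\ge-c$ onto $\partial\Sigma$. On the two wedges the constants $\hat h(\pm i\nu_0)$ contribute $O(e^{-ct})$, and the remainders contribute $O(t^{-3/2})$. The rest of the contour contributes $O(e^{-ct})$. Therefore $|h(t)|\le C(1+t)^{-3/2}$.

*Step 2: the undamped point.* Compare the coefficients of $\mu^{-1/2}$ in $\hat h=\hat F+\hat K\hat h$, using (5) and (7). This gives $f(0)+\mathbf b(0)\hat h(i\nu_0)=0$. With $g(\cdot,t)=\mathcal Bh(t)$ we obtain

$$\zeta(0,t)=-\int_t^\infty e^{i\nu_0(t-\tau)}g(0,\tau)\,d\tau=O\big((1+t)^{-1/2}\big). \tag{8}$$

*Step 3: pointwise bounds.* Outside the arc $|s|\le s_0$, the damping gives $|\zeta|\le C(1+t)^{-3/2}$. On the arc,

$$|\zeta(s,t)-e^{-s^2t}\zeta(0,t)|\le |s|e^{-s^2t}+\int_0^t\big|e^{-s^2(t-\tau)}g(s,\tau)-e^{-s^2t}g(0,\tau)\big|\,d\tau.$$

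For $\tau\le t/2$ the integrand is at most $Ce^{-s^2t/2}(|s|+s^2\tau)(1+\tau)^{-3/2}$. For $\tau\ge t/2$ it is at most $Ce^{-s^2(t-\tau)}t^{-3/2}$. With (8) this yields

$$|\zeta(s,t)|\le\frac{C\,t^{-1/2}}{1+s^2t},$$

which gives the bounds on $\|\zeta\|_\infty$ and $\|\zeta\|_1$.

*Step 4: the norm in $X$.* The difference $u=\zeta(s,t)-\zeta(0,t)$ solves

$$\dot u=(i\nu_0-s^2)u-s^2\zeta(0,t)+g(s,t)-g(0,t).$$

Put $J(s,t)=\int_0^te^{-s^2(t-\tau)}\tau^{-1/2}d\tau$, and let $u_e$ be the even part of $u$. Then

$$|u|\le C|s|+Cs^2J,\qquad |u_e(s,t)|\le|u_e(s,0)|+Cs^2+Cs^2J.$$

Both $|s|J$ and $\int J\,ds$ are at most $C\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}d\tau=C\pi$. Hence $\|\zeta\|_X\le C$. ∎

## 4. Stability of chimeras

### 4.1. Nonlinear stability in the continuum limit

**Theorem 1.** *Let $z_0$ be a spectrally stable regular chimera. There are $\varepsilon_0,C>0$ with the following property. Let $z$ solve (2)–(3) with $z(\cdot,0)=z_0+p$, where $|z_0+p|\le1$ and $\varepsilon:=\|p\|_{C^4(\mathbf T)}\le\varepsilon_0$. Then there is $\gamma=(\theta,\sigma)$ with $|\gamma|\le C\varepsilon$ such that:*

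- *(a) $|\mathcal Ez^\gamma(t)-H_0|\le C\varepsilon(1+t)^{-3/2}$ for all $t\ge0$;*
- *(b) $\|z^\gamma(t)-z_0\|_{L^1(\mathbf T)}\le C\varepsilon$ for all $t\ge0$, and $z^\gamma(t)\to z_0$ weakly in $L^2(\mathbf T)$;*
- *(c) every oscillator at $x+\sigma$ has average frequency $\Omega+\operatorname{Re}\nu(x)$.*

No symmetry of $p$ is assumed. Part (c) says that the partial frequency synchronization used in [4, 6] to define weak chimeras survives the perturbation exactly.

#### 4.1.1. Solutions at complex positions

Fix a small $\gamma$ and put $h(t)=\mathcal Ez^\gamma(t)-H_0$. Extend $p$ to a $C^1$ function of $x=x_1+ix_2$ by

$$\tilde p(x)=\sum_{j=0}^3p^{(j)}(x_1)\frac{(ix_2)^j}{j!},\qquad\text{so that}\qquad|\bar\partial\tilde p|\le C\varepsilon|x_2|^3.$$

The mean field $H_0+h(t)$ is entire in $x$. We can therefore extend $z^\gamma$ to $\overline U\cup\mathbf T$ by solving (2) with this mean field and with initial value $e^{i\theta}(z_0+\tilde p)(x+\sigma)$.

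For $x\ne x_\pm$ introduce

$$k=\frac{H_0^*}{2\nu},\qquad z^\gamma-z_0=\frac{\zeta}{1+k\zeta}.$$

This substitution makes (2) linear when $h=0$. In general it gives

$$\dot\zeta=i\nu\zeta-\tfrac i2\Big(h\,(1+k\zeta)^2+h^*\big(z_0+(1+kz_0)\zeta\big)^2\Big). \tag{9}$$

**Lemma 2.** *There are $\delta_0,C>0$ such that the following holds. Suppose that $\varepsilon,|\gamma|\le\delta_0$ and that $|h(t)|\le\delta_0(1+t)^{-3/2}$ on $[0,T]$. Then the extension exists on $[0,T]$, satisfies $|k\zeta|\le\frac12$ and $|\zeta|\le1$ on $\Gamma$, and*

$$\iint_U|\bar\partial z^\gamma(x,t)|\,dx_1dx_2\le C\varepsilon(1+t)^{-5/2}.$$

*Proof.* We first treat small fixed discs around $x_\pm$, disjoint from $\Gamma$. The constant $\delta_0$ is chosen after these discs.

*A coordinate near $x_\pm$.* Put $R=\sqrt{H_0H_0^*}$ and $d=\sqrt{1+Q}$. Define a Möbius map $y=\mathcal T_x(z)$ by

$$(d+1)\frac{1-y}{1+y}=(\Delta+R)\frac{H_0-Rz}{H_0+Rz}.$$

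It is holomorphic in $x$, and it is an automorphism of the unit disc for real $x$. Hence $\mathcal T_x$, $\mathcal T_x^{-1}$ and their derivatives are bounded near the closed unit disc.

If $h=0$, the right side $W$ solves $\dot W=\frac i2(W^2-Q)$. It follows that (2) becomes

$$\dot y=Y(y)=-\tfrac i2(1-2dy+y^2)+Y_h(y).$$

Here $Y_h$ is quadratic in $y$, and its coefficients are holomorphic in $x$ and of size $O(|h|)$. For real $x$, $Y_h$ generates automorphisms of the disc.

Consider $\Phi_Y=(1-|y|^2)\operatorname{Re}Y'+2\operatorname{Re}(\bar yY)$. This expression is real-linear in $Y$ and vanishes on generators of disc automorphisms. Since $\operatorname{Im}d\ge c|x_2|$ in this part of $U$,

$$\Phi_Y\le-(1+|y|^2)\operatorname{Im}d+C|h||x_2|\le-c|x_2|\qquad\text{for }|y|\le1. \tag{10}$$

In particular, the unit disc is forward invariant.

*The initial value lies in the disc.* Write it as $y(x,0)=\Psi(x,\nu(x+\sigma))$, where

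$$\Psi(x,w)=\mathcal T_x\Big(e^{i\theta}\Big(\frac{H_0(x+\sigma)}{\Delta+w}+\tilde p(x+\sigma)\Big)\Big).$$

For $\gamma=0$ and $p=0$ we have $\Psi(x_\pm,w)=1-w+O(w^2)$. So near $(x_\pm,0)$, the function $1-|\Psi|^2$ has derivative at least $1$ in the direction $\operatorname{Re}w$. It is also uniformly Lipschitz in $x$.

Given $x$, let $w=\nu(x+\sigma)$. Choose a *real* $x'$ near $x_\pm$ with $\nu(x'+\sigma)=i\operatorname{Im}w$. Since $Q'(x_\pm)\ne0$, we have $|x-x'|\le C|w|\operatorname{Re}w$. By hypothesis $|y(x',0)|\le1$. As $|w|$ is small,

$$1-|y(x,0)|^2\ge\operatorname{Re}w-C|x-x'|\ge|x-x'|\ge|x_2|.$$

The solution thus exists on $[0,T]$. The derivative $\bar\partial y$ solves the variational equation, so wherever it is nonzero, (10) gives

$$\frac{d}{dt}\log\frac{|\bar\partial y|}{1-|y|^2}=\frac{\Phi_Y}{1-|y|^2}\le-c|x_2|.$$

Therefore $|\bar\partial z^\gamma|\le C\varepsilon x_2^2e^{-c|x_2|t}$ in the two discs. Its integral is $O(\varepsilon(1+t)^{-3})$.

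*Away from $x_\pm$.* Here $k$ is bounded and $\operatorname{Im}\nu\ge0$. By (9), $\frac d{dt}|\zeta|\le C|h|$ as long as $|\zeta|\le1$. Hence $|\zeta|\le C\delta_0$ on $[0,T]$.

The derivative $\bar\partial\zeta$ solves a linear equation with coefficient $i\nu+O(|h|)$. By (4), $|\bar\partial z^\gamma|\le C\varepsilon|x_2|^3e^{-c|x_1x_2|t}$. Integrating first over $|x_1|\ge|x_2|/2$ gives

$$\frac{C\varepsilon}t\int x_2^2e^{-cx_2^2t/2}\,dx_2\le C\varepsilon t^{-5/2}.$$

For $t\le1$ the claim is immediate. ∎

#### 4.1.2. Proof of Theorem 1

Assume $\varepsilon>0$. Let $\eta=C_1\varepsilon$, with $C_1\geq1$ to be chosen, and consider all $\gamma$ with $|\gamma|\le2\eta$. The constants $C$ below do not depend on $C_1$, provided $\eta$ is small. Put

$$\mathcal M(t)=\sup_{\tau\le t}\Big([\zeta(\tau)]_\tau+(1+\tau)^{3/2}|h(\tau)|\Big).$$

Since $\tilde p(x+\sigma)=p(\sigma)+p'(\sigma)x+O(\varepsilon|x|^2)$, we have $\zeta(0)\in X$ and $\mathcal M(0)\le C\eta$. Equation (9) is an ordinary differential equation in $X$, so $\mathcal M$ is continuous. We work on a time interval where $\mathcal M\le\delta_0$, so that Lemma 2 applies.

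*Step 1: the equation on $\Gamma$.* By the Cauchy–Green formula and Lemma 2,

$$h=\mathcal E_\Gamma\zeta+\mathcal E_\Gamma\psi(\zeta)+h_U,\qquad\psi(\zeta)=-\frac{k\zeta^2}{1+k\zeta},\qquad|h_U|\le C\varepsilon(1+t)^{-5/2}. \tag{11}$$

Thus (9) reads

$$\dot\zeta=L\zeta+N,\qquad N=\mathcal B\big(\mathcal E_\Gamma\psi(\zeta)+h_U\big)+N_1,$$

where $\|N_1\|_X\le C|h|\|\zeta\|_X$ and $\|N_1\|_1\le C|h|\|\zeta\|_1$. Since $|\mathcal E_\Gamma\psi(\zeta)|\le C\|\zeta\|_1\|\zeta\|_\infty$, we get

$$\|N\|_X\le C(\varepsilon+\mathcal M^2)(1+t)^{-3/2}. \tag{12}$$

*Step 2: the neutral directions.* Integrating (12) would control $\Pi\zeta$ only to order $t^{-1/2}$, which is not enough. We remove the slowest term by a normal form. Let

$$\tilde\psi(\zeta)=\frac i\nu\int_0^\zeta\frac{ku}{1+ku}\,du=O(|\zeta|^2).$$

By (9), $\partial_t\tilde\psi(\zeta)=\psi(\zeta)+O(|h||\zeta|)$. Hence the corrected coordinate

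$$a(t)=\Pi\big(\zeta-\mathcal B\mathcal E_\Gamma\tilde\psi(\zeta)\big)\in\mathbb R^2$$

satisfies

$$|\dot a|\le C\big(|h_U|+|h|\|\zeta\|_1\big)\le C(\varepsilon+\mathcal M^2)(1+t)^{-5/2}. \tag{13}$$

Moreover,

$$|\Pi\zeta-a|\le C\mathcal M^2(1+t)^{-3/2},\qquad a(0)=\gamma+O(\varepsilon+\eta^2). \tag{14}$$

*Step 3: the bootstrap.* Let $T(\gamma)\in[0,\infty]$ be the first time at which $(1+t)^{3/2}|a(t)|\ge\eta$. Apply Proposition 1 to Duhamel's formula for $(1-\Pi)\zeta$, using (12) and

$$\int_0^t(1+t-\tau)^{-j}(1+\tau)^{-3/2}\,d\tau\le C(1+t)^{-j},\qquad j=0,\tfrac12,1,\tfrac32.$$

Together with (11) and (14), this gives $\mathcal M\le C(\eta+\mathcal M^2)$ up to time $T(\gamma)$. For small $\eta$, continuity yields

$$\mathcal M(t)\le C\eta<\delta_0\qquad\text{for }0\le t\le T(\gamma). \tag{15}$$

*Step 4: the choice of $\gamma$.* Choose $C_1$ large and then $\varepsilon_0$ small. By (13)–(15) we then have $|a(0)-\gamma|\le\eta/2$, and $|\dot a|\le\eta(1+t)^{-5/2}$ up to time $T(\gamma)$. If $T(\gamma)$ is finite, then at that time

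$$\frac d{dt}\big((1+t)^{3/2}|a|\big)\ge\frac{\eta}{2(1+t)}>0.$$

Suppose that $T(\gamma)$ is finite for all $|\gamma|\le2\eta$. By this transversality, $T$ is continuous. So $\gamma\mapsto a(T(\gamma))/|a(T(\gamma))|$ maps the disc $|\gamma|\le2\eta$ continuously to the unit circle. On the boundary of the disc $T=0$, and the map has degree one there. This is impossible. Hence $T(\gamma)=\infty$ for some $\gamma$, and (15) proves (a).

*Step 5: return to the real ring.* Let $x\in\mathbf T$ satisfy $|Q(x)|\ge C_2\varepsilon$, with $C_2$ large. Then $|k|\le C/|\nu|$, and initially $|z^\gamma-z_0|\le C\varepsilon/|\nu|$. By (9) and (a), $|\zeta|\le C\varepsilon/|\nu|$ and $|k\zeta|\le\frac12$ for all time. The function $1/|\nu|$ is integrable, and the remaining points have measure $O(\varepsilon)$. This proves the bound in (b).

For a trigonometric polynomial $f$, Lemma 2 and the Cauchy–Green formula give

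$$\Big|\int_{\mathbf T}f\,(z^\gamma-z_0)\,dx\Big|\le C_f\big(\|\zeta\|_1+(1+t)^{-5/2}\big)\to0.$$

Since $|z^\gamma|\le1$, weak convergence follows.

Finally, the phase of an oscillator driven by $H_0+h$ obeys $\dot\vartheta=\Delta-\operatorname{Re}(H_0e^{-i\vartheta})+o(1)$. For every small $\delta>0$, comparison places its upper and lower average frequencies between the numbers $\operatorname{Re}\sqrt{(\Delta\pm\delta)^2-|H_0|^2}$. Letting $\delta\to0$ proves (c). ∎

### 4.2. Persistence in finite rings

A direct Gronwall estimate compares (1) with its continuum limit for times of order $\log n$. Proposition 1 gives a power of $n$. We have not optimized the exponents.

**Theorem 2.** *Let $z_0$ be a spectrally stable regular chimera. Draw the $e^{i\varphi_j(0)}$ independently from the Poisson kernel distributions with means $z_0(x_j)$. Let $\varphi_j$ solve (1). Let $\varphi_j^0$ be the phase of an oscillator at $x_j$ with the same initial value, driven by $H_0$. With probability tending to one as $n\to\infty$,*

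$$\max_j|\varphi_j(t)-\varphi_j^0(t)|\le n^{-3/10}\qquad\text{for }0\le t\le n^{1/25}.$$

*Proof.* Put $T=n^{1/25}$, $\delta=n^{-9/20}$, $u_j^0=e^{i(\varphi_j^0-\Omega t)}$, $v_j=u_j-u_j^0$ and $h=\mathcal E_nu-H_0$.

Let $P_j(t,\tau)$ be the propagator of the variational equation of (2) along $u_j^0$, with $H=H_0$. If $Q(x_j)<0$, then $|P_j|\le1$. Otherwise the flow is given by matrices $e^{tZ}\in SU(1,1)$ with $Z^2=-Q(x_j)/4$. Their norms are $O(1+t)$, so $|P_j|\le CT^2$.

As long as $|h|\le\delta$ and $t\le T$, variation of constants gives $|v_j|\le C\delta T^3$ and

$$v_j(t)=-\frac i2\int_0^tP_j(t,\tau)\big(h+h^*(u_j^0)^2\big)(x_j,\tau)\,d\tau+O(\delta^2T^9).$$

Applying $\mathcal E_n$ yields

$$h(t)=F_n(t)+\int_0^tK_n(t,\tau)h(\tau)\,d\tau+O(\delta^2T^9),\qquad F_n=\mathcal E_nu^0-H_0.$$

Both $F_n$ and $K_n$ are averages of independent terms, each holomorphic in $u_j(0)$ on the closed unit disc. Their expectations are therefore obtained by setting $u_j(0)=z_0(x_j)$. They are Riemann sums for $0$ and $K(t-\tau)$, with error $O(T/n)$ because $\nu$ has bounded variation.

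Apply Hoeffding's inequality [10] on a time grid of mesh $1/n$, and use that the time derivatives are $O(T^2)$. With probability tending to one,

$$|F_n|\le n^{-1/2}\log n,\qquad|K_n(t,\tau)-K(t-\tau)|\le T^2n^{-1/2}\log n\qquad(0\le\tau\le t\le T).$$

The resolvent kernel of the equation $h=F+K*h$ is $\mathcal E_\Gamma e^{tL}\mathcal B$. It is bounded by Lemma 1(b) and Proposition 1. Hence

$$|h|\le CT\big((1+\delta T^3)n^{-1/2}\log n+\delta^2T^9\big)=o(\delta).$$

By continuity, $|h|\le\delta$ on $[0,T]$. Thus $|v_j|\le Cn^{-33/100}$, which proves the claim. ∎

## 5. Stable chimeras for cosine coupling

Let $G(x)=(1+A\cos x)/2\pi$. For $m\in(-1,1)$ put

$$q=m+\cos x,\qquad w=\sqrt q=r+i\kappa\quad(r,\kappa\ge0),$$

$$I(m)=\langle r\cos x\rangle>0,\qquad B(m)=\langle\kappa\rangle>0,\qquad b(m)=2I(m)B(m).$$

For $\operatorname{Im}m>0$ one has $(m^2-1)w_{mm}+w_{xx}+w/4=0$. Taking Fourier coefficients and then boundary values gives

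$$(1-m^2)I''=-\tfrac34I,\qquad(1-m^2)B''=\tfrac14B. \tag{16}$$

Hence $(\log b)''\le I''/I+B''/B<0$. Since $b(\pm1)=0$, the function $b$ has a single critical point $m_*$, which is a maximum. Its value $b_*$ is the constant computed in [1] to be about $0.2205$.

**Theorem 3.** *For every compact set $\mathcal J\subset(0,b_*)$ there is $A_0>0$ such that the following holds. If $0<A<A_0$ and $\beta/A\in\mathcal J$, there are two regular chimeras, corresponding to the two solutions of $b(m)=\beta/A$. The one with $m>m_*$, which has the longer incoherent arc, is spectrally stable. Theorems 1 and 2 therefore apply to it. The linearization at the other has a positive eigenvalue.*

The proof occupies the rest of this section. All estimates are locally uniform in $m\neq m_*$.

### 5.1. Existence

We use the scaling of [1]. With unknowns $c,\delta\in\mathbb R$ and $g\in\mathbb C$, put

$$\beta=Ab,\qquad H_0=c+A^2g\cos x,\qquad\Delta=\sqrt{c^2+A^2\delta}.$$

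Then $\nu=AW$, where $W^2=\delta-2c\operatorname{Re}g\,\cos x-A^2|g|^2\cos^2x$. Also $z_0=1-AW/c+O(A^2)$. The equation $\mathcal Ez_0=H_0$ becomes

$$c=\operatorname{Re}\big(e^{iAb}\langle z_0\rangle\big),\qquad0=A^{-1}\operatorname{Im}\big(e^{iAb}\langle z_0\rangle\big),\qquad g=A^{-1}e^{iAb}\langle z_0\cos x\rangle.$$

Compute the averages on the contour of Section 3.1 for $q$, which avoids the branch points. The equations are then real analytic in all parameters, including at $A=0$. There they reduce to

$$c=1,\qquad b=\operatorname{Im}\langle W\rangle,\qquad g=-\langle W\cos x\rangle.$$

Write $-2\operatorname{Re}g=\varsigma^2$ and $\delta=\varsigma^2m$ with $\varsigma>0$, so that $W=\varsigma w$. The system determines $\operatorname{Im}g$ explicitly, and otherwise reads $\varsigma=2I(m)$, $b=\varsigma B(m)$. Its solutions are nondegenerate when $b'(m)\ne0$.

The implicit function theorem continues them to small $A>0$. The resulting chimeras are regular, since $Q/A^2$ is even and $C^2$-close to $4I^2q$.

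### 5.2. The limiting characteristic function

Put $r_0=\sqrt{1+m}$, and define

$$D(\Lambda)=\Big\langle\frac{I(\Lambda-\kappa)+(\Lambda-B)\,r\cos x}{\Lambda^2+q}\Big\rangle,\qquad S(\Lambda)=\int_0^{r_0}\frac{\Lambda\sqrt{1-(u^2-m)^2}}{\Lambda^2+u^2}\,du.$$

**Lemma 3.** *As $A\to0$, the function $\chi(2IA\Lambda)$ converges to $\Lambda^2D(\Lambda)S(\Lambda)/(2\pi I^2)$. If $\sqrt{\Lambda^2+r_0^2}\,D(\Lambda)S(\Lambda)$ has no zeros on $\operatorname{Re}\Lambda\ge0$, then the chimera is spectrally stable for small $A$.*

*Proof.* Write $M=1-\hat K(\lambda)$, with $\lambda=2IA\Lambda$, in the real basis

$$(e_1,\dots,e_6)=(H_0,\ iH_0,\ \cos x,\ i\cos x,\ \sin x,\ i\sin x).$$

We have $\mathcal Be_1=-i\Delta z_0$ and $\mathcal Be_2=\nu z_0$. Therefore $\Delta K(t)e_2=K'(t)e_1$ and $K(0)e_1=-\Delta e_2$. Taking Laplace transforms gives the exact identity

$$M\Big(e_2-\frac\lambda\Delta e_1\Big)=-\frac\lambda\Delta e_1.$$

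Delete the first row and second column of $M$, and multiply the first remaining row by $2IA$. For the resulting matrix $\tilde M$ we have $\chi=(\Lambda/\Delta)\det\tilde M$.

The coordinates of $\mathcal Ev$ are the real and imaginary parts of

$$e^{i\beta}\langle v\rangle/c,\qquad Ae^{i\beta}\langle(\cos x-Ag/c)v\rangle,\qquad Ae^{i\beta}\langle v\sin x\rangle.$$

As $A\to0$, the functions $\mathcal Be_1,\mathcal Be_3,\mathcal Be_5$ tend to $-i$, $-i\cos x$, $-i\sin x$, while $\mathcal Be_4,\mathcal Be_6\to0$. The real and imaginary parts of $-ie^{iwt}$ have Laplace transforms $r/(\Lambda^2+q)$ and $-(\Lambda-\kappa)/(\Lambda^2+q)$. Writing $\{f\}=\langle f/(\Lambda^2+q)\rangle$, we find

$$\det\tilde M\to\det\begin{pmatrix}\{\Lambda-\kappa\}&\{(\Lambda-\kappa)\cos x\}\\[2pt]-\frac1{2I}\{r\cos x\}&1-\frac1{2I}\{r\cos^2x\}\end{pmatrix}\cdot\Big(1-\frac{\{r\sin^2x\}}{2I}\Big).$$

Adding $\Lambda^2+m$ times the first column to the second shows that the first factor is $D/2I$. Integration by parts gives $2I=\langle\mathbf 1_{q>0}\sin^2x/r\rangle$. With the substitution $u=r(x)$, the second factor becomes $\Lambda S/(\pi I)$. This identifies the limit.

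It remains to check uniformity on the closed half-plane. Each entry of $\tilde M$ is a constant plus an integral $\int_\Gamma f_A\,dx/(\Lambda-iw_A)$ and its conjugate term, where $w_A=\nu/(2IA)$. The functions $f_A$ and $w_A$ are holomorphic near $\Gamma$ and converge as $A\to0$. The contour and its coordinate $s$, constructed for $w_A$, converge too. The first row of $\tilde M$ has no constant term, so $\Lambda\det\tilde M$ converges uniformly near $\Lambda=\infty$, where its value is $\Delta$.

Convergence is also locally uniform away from $\pm ir_0$, including in a neighborhood of the imaginary axis. By Lemma 1(b) and the maximum principle, it persists near $0$ after division by $\Lambda^2$. Near $\pm ir_0$, Lemma 1(a) and its proof show that $\sqrt{\Lambda\mp iw_A(0)}\,\det\tilde M$ is a uniformly convergent holomorphic function of this square root. The absence of zeros is therefore inherited for small $A$. ∎

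### 5.3. Location of the zeros

The function $S$ is the Cauchy integral of an even Hölder continuous density that is positive on $(-r_0,r_0)$ and vanishes at the endpoints. Its real part is positive for $\operatorname{Re}\Lambda>0$ and on $i(-r_0,r_0)$. Its imaginary part is nonzero on the rest of the imaginary axis. Thus $S$ has no zeros.

Letting $\Lambda\downarrow0$ in the definition of $D$ gives

$$D(0)=-2IB'-2BI'=-b'(m),$$

while $D\sim2I/\Lambda$ at infinity. If $m<m_*$, then $D$ changes sign on $(0,\infty)$. So does $\chi$ for small $A$, which gives the positive eigenvalue.

Now let $m>m_*$. Consider the boundary of a large right half-disc, indented at $\pm ir_0$. We claim that $D$ avoids $(-\infty,0]$ on this curve. This is clear at $0$ and on the large arc. By conjugation symmetry, three parts remain.

1. For $\Lambda=i\ell$ with $\ell>r_0$, we have $\operatorname{Im}D=-\ell\,\langle(I+r\cos x)/(\ell^2-q)\rangle$. This is negative, because $r/(\ell^2-q)$ is nondecreasing in $\cos x$.

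2. Near $ir_0$,
$$D=\big(ir_0(I+r_0)-Br_0\big)\Big\langle\frac1{\Lambda^2+q}\Big\rangle+O(1).$$
The first factor has argument in $(\pi/2,\pi)$. The second is a branch of $((\Lambda^2+m)^2-1)^{-1/2}$, with argument within $o(1)$ of $[-\pi,-\pi/2]$. So $\operatorname{Re}D>0$ on a small indentation, and $\sqrt{\Lambda^2+r_0^2}\,D$ has a nonzero limit at $ir_0$.

3. For $0<\ell<r_0$, Lemma 4 in Appendix A shows that $D(i\ell)\notin(-\infty,0]$.

By the argument principle, $D$ has no zeros in the half-plane. Lemma 3 completes the proof of Theorem 3. ∎

## 6. Discussion

Theorems 1 and 3 show that classical chimeras are nonlinearly asymptotically stable, up to symmetry and in the sense of Landau damping, for an open set of parameters. The oscillators are identical and the interaction is sinusoidal, whereas the construction in [6] adapts the coupling function. Theorem 3 also confirms, for small $A$, the stability assignment that [1] made for the two branches on the basis of simulations.

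The results have three limitations.

First, Theorem 1 concerns perturbations within the Ott–Antonsen manifold. For general phase distributions, the higher moments at the frequency maximum need not decay, and we expect slower relaxation.

Second, the kernel must be a trigonometric polynomial, which excludes the exponential kernel of [13]. Theorem 1 requires no small parameter, but we have verified its hypothesis only for small $A$. For other parameters, what remains is to locate the zeros of the explicit function $\chi$.

Third, Theorem 2 gives only a polynomial lower bound on the lifetime in a finite ring. Simulations suggest that finite chimeras are chaotic transients with exponentially long lifetimes [20]. We prove neither their chaos nor an exponential lifetime.

## References

1. D. M. Abrams and S. H. Strogatz, Chimera states for coupled oscillators, *Phys. Rev. Lett.* 93 (2004), 174102.
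2. D. M. Abrams and S. H. Strogatz, Chimera states in a ring of nonlocally coupled oscillators, *Int. J. Bifurcation Chaos* 16 (2006), 21–37.
3. J. Aguilar and J. M. Combes, A class of analytic perturbations for one-body Schrödinger Hamiltonians, *Comm. Math. Phys.* 22 (1971), 269–279.
4. P. Ashwin and O. Burylko, Weak chimeras in minimal networks of coupled phase oscillators, *Chaos* 25 (2015), 013106.
5. A. Avila and R. Krikorian, Monotonic cocycles, *Invent. Math.* 202 (2015), 271–331.
6. C. Bick and P. Ashwin, Chaotic weak chimeras and their persistence in coupled populations of phase oscillators, *Nonlinearity* 29 (2016), 1468–1486.
7. H. Chiba and G. S. Medvedev, The mean field analysis of the Kuramoto model on graphs II, arXiv:1709.08305.
8. H. Dietert, Stability of partially locked states in the Kuramoto model through Landau damping with Sobolev regularity, arXiv:1707.03475.
9. H. Dietert, B. Fernandez and D. Gérard-Varet, Landau damping to partially locked states in the Kuramoto model, *Comm. Pure Appl. Math.* 71 (2018), 953–993.
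10. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
11. A. Jensen and T. Kato, Spectral properties of Schrödinger operators and time-decay of the wave functions, *Duke Math. J.* 46 (1979), 583–611.
12. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
13. Y. Kuramoto and D. Battogtokh, Coexistence of coherence and incoherence in nonlocally coupled phase oscillators, *Nonlinear Phenom. Complex Syst.* 5 (2002), 380–385.
14. C. R. Laing, The dynamics of chimera states in heterogeneous Kuramoto networks, *Physica D* 238 (2009), 1569–1588.
15. G. S. Medvedev and M. S. Mizuhara, Chimeras unfolded, arXiv:2105.07541.
16. O. E. Omel'chenko, Coherence–incoherence patterns in a ring of non-locally coupled phase oscillators, *Nonlinearity* 26 (2013), 2469–2498.
17. O. E. Omel'chenko, The mathematics behind chimera states, *Nonlinearity* 31 (2018), R121–R164.
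18. E. Ott and T. M. Antonsen, Low dimensional behavior of large systems of globally coupled oscillators, *Chaos* 18 (2008), 037113.
19. J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations, *Comm. Pure Appl. Math.* 38 (1985), 685–696.
20. M. Wolfrum and O. E. Omel'chenko, Chimera states are chaotic transients, *Phys. Rev. E* 84 (2011), 015201.
21. M. Wolfrum, O. E. Omel'chenko, S. Yanchuk and Y. L. Maistrenko, Spectral properties of chimera states, *Chaos* 21 (2011), 013112.

## Appendix A. The characteristic function on the neutral spectrum

**Lemma 4.** *For every $m\in(-1,1)$ and $0<\ell<\sqrt{1+m}$, the boundary value $D(i\ell)$ does not lie in $(-\infty,0]$.*

*Proof.* Put

$$\tau=m-\ell^2,\quad p=\frac1{\sqrt{1-\tau^2}},\quad\rho=\langle r\rangle,\quad E=\operatorname{Re}\Big\langle\frac1{w+\ell}\Big\rangle>0,\quad P=\Big\langle\frac\kappa{\ell^2+\kappa^2}\Big\rangle.$$

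Using $\langle(\cos x+\tau+i0)^{-1}\rangle=-ip$, we obtain

$$D(i\ell)=I(p\ell+P)+(i\ell-B)(\rho-\tau E+ip\tau\ell)=pY+(i\ell-B)F,$$

where

$$F=\rho-\tau(E+pB),\qquad Y=I(\ell+P/p)-\tau(\ell^2+B^2).$$

If $D(i\ell)\in(-\infty,0]$, then $F=0$ and $Y\le0$. So it suffices to show that $Y\le0$ implies $F>0$. For $\tau\le0$ we always have $F>0$. Assume therefore that $0<\tau<m$ and $Y\le0$. Set

$$a=1-\tau,\qquad d=1-m,\qquad\xi=d/a\in(0,1),$$

so that $\ell^2=a(1-\xi)$.

*Bounds on $\rho$, $B$ and $I$.* In terms of the complete elliptic integrals with parameter $(1+m)/2$,

$$\rho=\frac{2\sqrt2}\pi\Big(\mathsf E-\frac d2\mathsf K\Big),\qquad\rho'=\frac{\mathsf K}{\pi\sqrt2},\qquad B(m)=\rho(-m).$$

Both $\rho$ and $B$ are convex. We use the tangent to $\rho$ at $m=0.98$, where $\mathsf K=3.69563\ldots$ and $\mathsf E=1.01599\ldots$. We also use $B(0)=0.3813\ldots$, $B(1)=0$ and $B'(1)=-1/\sqrt8$. On $[0,1]$ these give

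$$\rho\ge0.898-0.84d,\qquad d/\sqrt8\le B\le0.382d. \tag{17}$$

Beta integrals give $I(0)=0.2782\ldots$, $I'(0)=B(0)/2$ and $I(1)=2\sqrt2/(3\pi)>0.3$. By (16), $I$ is concave and $I''\ge-0.374$ on $[0,\frac12]$, so $I(\frac12)>0.32$. Hence $I\ge0.278$ on $[0,1]$ and $I\ge0.3$ on $[\frac12,1]$.

*Consequences of $Y\le0$.* Since $\ell^2+\kappa^2\le a$, we have $P\ge B/a$. Thus

$$\ell+\frac B{\sqrt a}\Big(\sqrt{2-a}-\frac{\tau\sqrt a\,B}I\Big)\le\frac{\tau\ell^2}I.$$

As $\tau\sqrt a<0.385$, the bracket is positive. Therefore $I<\tau\ell<0.385\,m^{3/2}$, which forces $m>0.8$. Then $I\ge0.3$ and $\tau\sqrt aB/I<0.1$. Dividing by $\sqrt a(1-\xi)$ gives

$$\frac1{\sqrt{1-\xi}}+\frac{\sqrt{2-a}-0.1}{\sqrt8}\cdot\frac\xi{1-\xi}\le\frac{\tau\sqrt a}{0.3}<1.284. \tag{18}$$

In particular, $\xi<0.27$.

*A lower bound for $F$.* For $\operatorname{Im}q>0$,

$$\frac1{\sqrt q+\ell}=\frac1\pi\int_0^\infty\frac{\sqrt u\,du}{(u+\ell^2)(u+q)}.$$

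Average over $x$, take the real part of the boundary value, and substitute $u=s+d$. This gives

$$E=\frac1\pi\int_0^\infty\frac{\sqrt{s+d}\;ds}{(s+a)\sqrt{s(s+2)}}.$$

With $y=\sqrt a$, the same integral for $d=0$ is

$$E_1(y)=\Big\langle\frac1{\sqrt{1+\cos x}+y}\Big\rangle=\frac{2\operatorname{arcosh}(\sqrt2/y)}{\pi\sqrt{2-y^2}}.$$

This function is convex and decreasing, with $E_1(\frac13)<0.985$ and $E_1(\frac12)<0.82$.

We have $\sqrt{s+d}-\sqrt s\le(d/3)^{3/4}s^{-1/4}$ and $\int_0^\infty s^{-3/4}(s+a)^{-1}ds=\pi\sqrt2\,a^{-3/4}$. Hence

$$E-E_1(y)\le(\xi/3)^{3/4}\le0.016+0.625\,\xi,$$

where the last bound is the tangent at $\xi/3=0.4^4$. Also, by (17),

$$\tau pB\le0.382\,\xi\,\tau\sqrt{\frac{1-\tau}{1+\tau}}\le0.12\,\xi.$$

Altogether,

$$F\ge0.898-\tau\big(E_1(y)+0.016\big)-(0.745+0.215a)\,\xi. \tag{19}$$

If $a\ge\frac14$, then (19) gives

$$F\ge0.898-0.75\cdot0.836-0.96\cdot0.27>0.$$

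If $a\le\frac14$, then (18) gives $1+0.93\xi\le\tau y/0.3$. It follows that $y\in[\frac13,\frac12]$, and that the last term in (19) is at most $0.8\,\xi\le2.9(\tau y-0.3)$. By convexity, $E_1(y)\le1.32-y$ on this interval. Therefore

$$F\ge1.768-(1-y^2)(1.336+1.9y).$$

The cubic attains its maximum on this interval at $y=0.3887\ldots$, where it is less than $1.762$. So $F>0$ in this case too. ∎
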